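\documentclass[aip,apl,10pt,numerical,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\KET}[1]{\vert #1\rangle}
\newcommand{\BRA}[1]{\langle #1\vert}
\newcommand{\OP}[2]{\KET{#1}\BRA{#2}}
\newcommand{\ts}{t_\text{s}}
\newcommand{\gt}{\tilde g}

\begin{document}

\title{Pair-by-pair switching between all four Bell states using a pulsed quantum emitter--cavity system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A four-level emitter in a cavity can be switched between two Bell states by changing the strength of a continuous drive, with photon pairs selected in a short delay window. Here we show that the same system can deliver each of the four Bell states, including the singlet, on demand and without temporal selection. The protocol applies two-photon $\pi$ pulses after half a vacuum Rabi oscillation, when the emitter has released one photon. In the limit of short pulses, a symmetry then fixes the state of the pair, even in the presence of phonons. For the coupling and loss rates of the continuous scheme and a cavity tuned to the upper transition, we prove that a cycle yields the requested Bell pair with a probability above 0.989. Dense pulse trains extend the protocol to any cavity detuning and fine-structure splitting and direct both photons into the cavity. The unfiltered concurrence then exceeds 0.97 for all four states. Without a cavity, no control of the exciton polarization can reach a switching fidelity above 1/2.
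\end{abstract}

\maketitle

Polarization entangled photon pairs are a basic resource for quantum communication and information processing. Many protocols in these fields are formulated in terms of the four Bell states
\begin{subequations}
\begin{align}
\KET{\Phi_\pm}&=(\KET{HH}\pm\KET{VV})/\sqrt2,\\
\KET{\Psi_\pm}&=(\KET{HV}\pm\KET{VH})/\sqrt2,
\end{align}
\end{subequations}
where the horizontally ($H$) and vertically ($V$) polarized photons are listed in their order of detection. It is therefore desirable to have a source in which the state can be chosen anew for every pair.

The cascade in a four-level emitter (FLE), such as a quantum dot, naturally produces $\KET{\Phi_+}$. Under continuous driving, an FLE in a cavity can also emit $\Psi$-type pairs.\cite{Munoz,QUTE} Seidelmann \emph{et al.} used this to switch between one state of each type by stepping the driving strength.\cite{Switch} In their scheme the pairs appear at random times and are selected within a delay window of 50~ps. A later study of the continuously driven system found that phonons in strongly confined dots remove the $\Psi$-type entanglement already at 4~K.\cite{Phonon} Other routes to a controlled pair state modulate the photons after emission\cite{Nassar} or use long-lived atomic levels. With a trapped ion, $\KET{\Psi_\pm}$ were recently generated with fidelities above 70\%, and a rotation between the two emission steps was suggested as a way to reach other states,\cite{Ford} in line with the general idea of sequential generation.\cite{Schoen} The polarization of an exciton can be rotated optically,\cite{Machnikowski,Poem,Kodriano} but in a cascade both emission times are random, so that a pulse easily misses the interval between them.

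Here we use the cavity to make this interval predictable and obtain a protocol that switches between all four Bell states. It needs no delay window and no optical elements acting on the emitted photons. All results are derived analytically.

We adopt the model of Refs.~\onlinecite{QUTE,Switch}. The FLE has a ground state $\KET{G}$, two excitons $\KET{X_{H/V}}$, and a biexciton $\KET{XX}$, and it is coupled to two degenerate cavity modes. The laser is resonant with the two-photon transition from $\KET{G}$ to $\KET{XX}$. In the frame of the laser ($\hbar=1$),
\begin{align}
\hat H={}&\sum_{p=H,V}\big[\Delta_0\OP{X_p}{X_p}+\Delta\hat a_p^\dagger\hat a_p
+g(\hat a_p^\dagger\hat\sigma_p+\text{h.c.})\big]\nonumber\\
&+\Omega(t)\big(e^{i\varphi}\hat\sigma_\theta^\dagger+\text{h.c.}\big).
\label{eq:H}
\end{align}
Here $\hat\sigma_p=\OP{G}{X_p}+\OP{X_p}{XX}$, $2\Delta_0$ is the biexciton binding energy, and $\Delta$ is the cavity detuning. The laser has phase $\varphi$ and linear polarization angle $\theta$, with $\hat\sigma_\theta=\cos\theta\,\hat\sigma_H+\sin\theta\,\hat\sigma_V$. Lindblad terms describe cavity losses (operators $\hat a_p$, rate $\kappa$) and radiative decay (operators $\OP{G}{X_p}$ and $\OP{X_p}{XX}$, rate $\gamma$ each). All numbers refer to Table~\ref{tab:par}. A fine-structure splitting (FSS) is added later.

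\begin{table}
\caption{System parameters, taken from Ref.~\onlinecite{Switch}.}
\label{tab:par}
\begin{ruledtabular}
\begin{tabular}{lcc}
Coupling strength & $g$ & 0.051~meV\\
Half binding energy & $\Delta_0$ & $20g$\\
Cavity loss rate & $\kappa$ & $0.1g$\\
Radiative decay rate & $\gamma$ & $0.01g$
\end{tabular}
\end{ruledtabular}
\end{table}

We use two figures of merit. The success probability $P_\text{B}$ is the probability that a cycle emits exactly two photons, through either loss channel, and that they are found in the requested Bell state. The second is the concurrence\cite{Wootters} $C$ of the density matrix of the cavity photons,
\begin{equation}
\rho^\text{2p}_{jk,lm}\propto\int_0^\infty\!\!dt\int_t^\infty\!\!dt'\,
\big\langle\hat a_j^\dagger(t)\hat a_k^\dagger(t')\hat a_m(t')\hat a_l(t)\big\rangle .
\label{eq:rho}
\end{equation}
This is the measure of Ref.~\onlinecite{Switch} with both time windows removed, so that it counts every pair of cavity photons in a cycle. If $F$ is the fidelity of $\rho^\text{2p}$ with a Bell state, then $C\ge2F-1$.\cite{Verstraete}

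Before presenting the protocol, we determine the action of a two-photon $\pi$ pulse of duration $T$ and constant phase on the isolated FLE. The laser couples the exciton $\KET{X_\theta}$ of its own polarization to $\KET{B}=(e^{-i\varphi}\KET{G}+e^{i\varphi}\KET{XX})/\sqrt2$ with strength $\sqrt2\Omega$. The two remaining orthogonal states are not driven. A complete transfer from $\KET{G}$ to $\KET{XX}$ therefore means $\KET{B}\to-\KET{B}$. The propagator of the driven pair of states has determinant $e^{-i\Delta_0T}$ for any envelope, and so $\KET{X_\theta}\to-e^{-i\Delta_0T}\KET{X_\theta}$. Relative to the free evolution, the pulse acts as
\begin{equation}
\begin{aligned}
\KET{G}&\to-e^{2i\varphi}\KET{XX}, &\KET{X_\theta}&\to-\KET{X_\theta},\\
\KET{XX}&\to-e^{-2i\varphi}\KET{G}, &\KET{X_{\theta+\pi/2}}&\to\KET{X_{\theta+\pi/2}}.
\end{aligned}
\label{eq:pulse}
\end{equation}
Thus, the pulse that prepares the biexciton also reflects the exciton polarization. This connection was pointed out by Machnikowski for adiabatic pulses.\cite{Machnikowski} We treat the pulses as instantaneous and discuss their finite duration at the end.

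The second ingredient is a selection rule. We keep the emitted photons as part of the state vector. Consider the two reflections $(H,V)\to(H,-V)$ and $(H,V)\to(V,H)$, acting jointly on the excitons and on all photons and leaving $\KET{G}$ and $\KET{XX}$ unchanged. Both commute with the undriven evolution, as does the total number of emitter excitations and photons. We call the pair of reflection eigenvalues the signature. The states $\Phi_+$, $\Phi_-$, $\Psi_+$, and $\Psi_-$ have the four distinct signatures $(+,+)$, $(+,-)$, $(-,+)$, and $(-,-)$. Hence any state with two quanta and a definite signature decays into exactly the corresponding Bell state, for all emission times and channels.

The protocol starts with a $\pi$ pulse at $t=0$ that prepares $\KET{XX}$, which has signature $(+,+)$. At a later switching time $\ts$, the state must have the form
\begin{align}
\KET{\psi}={}&\sqrt{P_{XX}}\,\KET{XX,f_0}+\sqrt{P_G}\,\KET{G,f_2}\nonumber\\
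&+\sqrt{P_X/2}\,\big(\KET{X_H,Hf_1}+\KET{X_V,Vf_1}\big).
\label{eq:branches}
\end{align}
Here $f_0$ and $f_2$ are field states with zero and two photons, and $pf_1$ is one photon of polarization $p$, inside or outside the cavity. The first reflection excludes cross-polarized terms, and the second forces the mode $f_1$ to be the same for $H$ and $V$.

At $\ts$ we apply the pulses listed in Table~\ref{tab:protocol}. By Eq.~\eqref{eq:pulse}, a $V$-polarized pulse changes the sign of $\KET{X_V}$ and gives the exciton branch the signature $(+,-)$. An antidiagonal ($A$) pulse exchanges $\KET{X_H}$ and $\KET{X_V}$ and gives $(-,+)$. Both pulses in direct succession give $(-,-)$. The exciton branch thus ends in $\Phi_-$, $\Psi_+$, or $\Psi_-$. The new signature also forbids reabsorption into $\KET{XX}$, so the pulse stops the vacuum Rabi oscillation on the upper transition.

After a single pulse, the other two branches contain zero and four quanta, as is known from sequential two-photon excitation.\cite{Santos,Vajner} Every two-photon cycle is then exactly in the requested state. After two pulses, these branches are restored up to phases and end in $\Phi_+$. In all three cases
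\begin{equation}
P_\text{B}=P_X(\ts),
\label{eq:PB}
\end{equation}
for arbitrary system parameters. Without a switching pulse one obtains $\Phi_+$ with certainty. Once the system has relaxed, the next cycle can use any setting. In particular, equal numbers of $\Phi_+$ and $\Phi_-$ pairs give a nonentangled mixture.

\begin{table*}
\caption{Switching protocol and final state of the three branches in Eq.~\eqref{eq:branches}, for instantaneous pulses. $P_\text{B}$ refers to the basic protocol with $\Delta=-\Delta_0$ and zero FSS. $C$ refers to the extension by dense pulse trains, with any $\Delta$ and any FSS.}
\label{tab:protocol}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Target & Pulses at $\ts$ & $X$ branch & $XX$ branch & $G$ branch & $P_\text{B}$ & $C$\\
\hline
$\Phi_+$ & none & $\Phi_+$ & $\Phi_+$ & $\Phi_+$ & 1 & 1\\
$\Phi_-$ & $V$ & $\Phi_-$ & no photon & four photons & $>0.989$ & $>0.98$\\
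$\Psi_+$ & $A$ & $\Psi_+$ & no photon & four photons & $>0.989$ & $>0.98$\\
$\Psi_-$ & $V$, then $A$ & $\Psi_-$ & $\Phi_+$ & $\Phi_+$ & $>0.989$ & $>0.97$
\end{tabular}
\end{ruledtabular}
\end{table*}

It remains to bring $P_X$ close to one. To this end, we tune the cavity to the upper transition, $\Delta=-\Delta_0$, a configuration also studied for single-photon generation.\cite{Heinisch} Until the first quantum jump, the system occupies $\KET{XX,0}$, $(\KET{X_H,1_H}+\KET{X_V,1_V})/\sqrt2$, and $(\KET{G,2_H}+\KET{G,2_V})/\sqrt2$. With $\gt=\sqrt2g$, their amplitudes obey
\begin{subequations}
\label{eq:amp}
\begin{align}
\dot c_0&=-\gamma c_0-i\gt c_1,\\
\dot c_1&=-\tfrac12(\kappa+\gamma)c_1-i\gt(c_0+c_2),\\
\dot c_2&=(2i\Delta_0-\kappa)c_2-i\gt c_1,\label{eq:c2}
\end{align}
\end{subequations}
with $\mathbf c(0)=(1,0,0)$. If $c_2$ is dropped, $c_0$ becomes
\begin{equation}
\bar c_0=e^{-\Gamma t}\big[\cos wt+(b/w)\sin wt\big],
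\end{equation}
where $\Gamma=(\kappa+3\gamma)/4$, $b=(\kappa-\gamma)/4$, and $w=(\gt^2-b^2)^{1/2}$. We switch at its first zero,
\begin{equation}
\ts=\frac{\pi/2+\arctan(b/w)}{w}\approx\frac{1.1221}{g}\approx14.5~\text{ps}.
\end{equation}

We now bound all errors without dropping $c_2$. The vectors $\dot{\mathbf c}$ and $\ddot{\mathbf c}$ also solve Eq.~\eqref{eq:amp}, whose evolution does not increase the norm. They are thus bounded by their initial norms,
\begin{align*}
\|\dot{\mathbf c}\|&\le(\gt^2+\gamma^2)^{1/2}<1.4143\,g,\\
\|\ddot{\mathbf c}\|&\le[(\gt^2-\gamma^2)^2+4\Gamma^2\gt^2+\gt^4]^{1/2}<2.83\,g^2 .
\end{align*}
Equation~\eqref{eq:c2} and its derivative give $2\Delta_0|c_2|\le|\dot c_2|+\gt$ and $2\Delta_0|\dot c_2|\le\|\ddot{\mathbf c}\|+\gt\|\dot{\mathbf c}\|$. It follows that $|c_2|<0.03838$. In the first two equations, $-i\gt c_2$ is a source term, which reaches $c_0$ after a time $u$ through the propagator element $-i(\gt/w)e^{-\Gamma u}\sin wu$. With $\epsilon=0.0384$, we obtain for $t\le\ts$
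\begin{equation}
|c_2|\le\epsilon,\qquad|c_0-\bar c_0|\le\epsilon(1-\cos wt).
\label{eq:eps}
\end{equation}
Hence $P_{XX}=|c_0(\ts)|^2<0.0016$.

The ground state can be reached in two ways. The first is a radiative decay of the exciton, which has probability $P_r\le\gamma\int_0^{\ts}(1-|c_0|^2)\,dt$. For $wt\le\pi/2$, Eq.~\eqref{eq:eps} implies $|c_0|^2\ge e^{-2\Gamma\ts}\cos^2wt-2\epsilon\cos wt\,(1-\cos wt)$, so that
\begin{equation}
P_r\le\gamma\Big[\ts-\frac{\pi e^{-2\Gamma\ts}}{4w}+\frac{2\epsilon}{w}\Big(1-\frac\pi4\Big)\Big]<0.0062 .
\label{eq:Pr}
\end{equation}

The second is off-resonant emission into the cavity, with probability $P_c$. Histories without a jump contribute $|c_2|^2\le\epsilon^2$. For histories with a jump, consider first the state $\KET{X_p,0}$. The argument used for $c_2$ bounds the amplitude it transfers to $\KET{G,1_p}$ by $d=[g+(g^2+\gamma^2/4)^{1/2}]/(2\Delta_0)$. Including leakage, it reaches the ground state through the cavity with a probability of at most $m^2=(1+\kappa\ts)d^2$, where $m<0.0528$. A biexciton decay leaves the system in $\KET{X_p,0}$. A cavity jump leaves components $\KET{X_p,0}$ and $\KET{G,1_p}$ with total norms $|c_1|$ and $\sqrt2|c_2|$. By the triangle inequality, these histories contribute at a rate of at most $\kappa(m|c_1|+\sqrt2|c_2|)^2+2\gamma m^2|c_0|^2$. Since $2\gamma\le\kappa$,
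\begin{equation}
P_c\le\epsilon^2+\kappa\ts(m+\sqrt2\epsilon)^2<0.0028 .
\label{eq:Pc}
\end{equation}
Altogether, we arrive at
\begin{equation}
P_\text{B}\ge1-P_{XX}-P_r-P_c>0.989 .
\label{eq:main}
\end{equation}
For $\kappa\lesssim g$, these error terms are of order $\gamma/g$ and $g^2/\Delta_0^2$, so $P_\text{B}$ approaches one as the two ratios decrease.

The cavity is essential for this result. For $g=0$, the emission times $t_1<t_2$ have the density $2\gamma^2e^{-\gamma(t_1+t_2)}$, and $P_X$ never exceeds 1/2. More elaborate exciton rotations do not help. Let the control act as an arbitrary unitary $U(t)$ on the exciton doublet, and let $R(t)$ be the associated rotation of the Bloch sphere. The pair is then emitted in the state $[1\otimes U(t_2)U^\dagger(t_1)]\KET{\Phi_+}$. Its fidelity with one of the other three Bell states is $\{1+\text{Tr}[R_0R(t_2)R^T(t_1)]\}/4$, where $R_0$ is diagonal with one entry $+1$ and two entries $-1$. This expression is symmetric in $t_1$ and $t_2$, so that the time average factorizes:
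\begin{equation}
F=\tfrac14\big[1+\text{Tr}(R_0\bar R\bar R^T)\big]\le\tfrac12,
\end{equation}
with $\bar R=\int_0^\infty\gamma e^{-\gamma t}R(t)\,dt$. The inequality holds because the diagonal elements of $\bar R\bar R^T$ lie between 0 and 1.

The basic protocol needs a particular cavity frequency and an FSS well below $\gamma$, and its second photon leaves mainly by radiative decay. We now remove all three restrictions by pulse trains, using the ideas of dynamical decoupling\cite{Viola} and of pulse-controlled emission frequencies.\cite{Fotso} By Eq.~\eqref{eq:pulse}, two successive pulses realize $e^{i\alpha\hat N_e}\hat{\mathcal R}(\beta)$ up to a global phase. Here $\hat N_e$ counts the emitter excitations, $\hat{\mathcal R}(\beta)$ rotates the exciton polarization, $\alpha=2(\varphi_2-\varphi_1)$, and $\beta=2(\theta_2-\theta_1)$. These operations leave the Lindblad terms and the cavity operators unchanged. At most four quanta are present, so the state space is finite, and the Trotter formula gives the following in the limit of vanishing pulse spacing $\Delta t$.

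(i) Applying $\alpha=-s\Delta t$ after every interval adds $s\hat N_e$ to $\hat H$. Up to a change of rotating frame, which does not affect Eq.~\eqref{eq:rho}, this replaces $\Delta$ by $\Delta-s$.

(ii) Alternating between the frames $\alpha=0$ and $\alpha=\pi$ averages $g$ to zero.

(iii) Alternating between the frames $\beta=\pm\pi/4$ averages the FSS term $\frac\delta2(\OP{X_H}{X_H}-\OP{X_V}{X_V})$ to zero and replaces $g$ by $g/\sqrt2$.

Any device, including that of Ref.~\onlinecite{Switch} with $\Delta=0.8\Delta_0$, can thus be operated as follows. The effective detuning is $-\Delta_0$ until the switching pulses at $\ts$. It is then set to $+\Delta_0$, which makes the lower transition resonant. For $\Phi_\pm$ and $\Psi_+$, the coupling is turned off after a further time $\ts$. For $\Psi_-$, it is left on. The effective dynamics obeys the selection rule, so $C=1$ for $\Phi_+$.

For the other states, let $p_\text{t}$ be the probability that the exciton branch yields two cavity photons, and let $p_\text{f}$ be the mean number of cavity pairs from the other branches. The branches differ in photon number or signature, so these weights add in Eq.~\eqref{eq:rho} and $F\ge p_\text{t}/(p_\text{t}+p_\text{f})$. We first take $\delta=0$. By the estimates above, the system is in the exciton branch without any radiative jump with a probability of at least $0.989-2\gamma\ts>0.966$.

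For $\Psi_-$, the antisymmetric exciton--photon state is coupled neither to $\KET{XX}$ nor to two cavity photons. The first photon escapes before the exciton decays with probability $\kappa/(\kappa+\gamma)$. The exciton then emits through the cavity with the probability $4g^2\kappa/[(\kappa+\gamma)(4g^2+\kappa\gamma)]$ of the damped Jaynes--Cummings model. Hence $p_\text{t}>0.79$. The other branches yield at most one pair, so $p_\text{f}<0.011$ and $C>0.97$.

For $\Phi_-$ and $\Psi_+$, the exciton branch is a resonant two-level problem. If the first photon is still in the cavity, the coupling is $\gt$, and the probability of a jump-free transfer to the ground state is $e^{-(3\kappa+\gamma)\ts/2}>0.84$. If it has left, this probability is $(g/v)^2e^{-(\kappa+\gamma)\ts/2}\sin^2v\ts>0.76$, where $v=(g^2-b^2)^{1/2}$. Hence $p_\text{t}>0.73$.

False pairs stem only from the $G$ branch, which the pulse has lifted to $\KET{XX}$. Let $q$ be the probability that this branch is no longer in $\KET{XX}$ when the coupling is turned off. Write $\hat\Pi=\OP{XX}{XX}$, and let $\hat V_1$ and $\hat V_2$ be the cavity couplings of the lower and upper transition. For $\Delta=\Delta_0$, the operator $\hat W=\hat V_1+\hat V_2-2\Delta_0\hat\Pi$ commutes with $\hat H$, and the Lindblad terms give
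\begin{equation}
\frac{d\langle\hat W\rangle}{dt}=4\gamma\Delta_0\langle\hat\Pi\rangle-\frac{\kappa+\gamma}{2}\langle\hat V_1\rangle-2\Gamma\langle\hat V_2\rangle .
\end{equation}
With at most four quanta, $\|\hat V_{1,2}\|\le2g$. Both couplings connect the excitons to mutually orthogonal states, so $\|x\hat V_1+y\hat V_2\|\le2g(x^2+y^2)^{1/2}$. Integrating from the initial value $\langle\hat W\rangle=-2\Delta_0$ yields
\begin{equation}
q\le2\gamma\ts+\frac{\sqrt2g}{\Delta_0}(1+2\Gamma\ts)<0.1 .
\label{eq:q}
\end{equation}
Histories counted in $P_r$ contain at most one cavity photon if the emitter is still in $\KET{XX}$, and at most three otherwise. For those counted in $P_c$, the numbers are two and four. Therefore
\begin{equation}
p_\text{f}\le3qP_r+(1+5q)P_c<0.0061,
\end{equation}
and $C>0.98$.

For a finite FSS, we add the train (iii) and evaluate the same expressions with $g/\sqrt2$ in place of $g$. This gives $P_{XX}<0.0008$, $P_r<0.009$, $P_c<0.0017$, and $q<0.09$. The values of $p_\text{t}$ exceed 0.78 for $\Psi_-$ and 0.71 for the other two states, so the concurrence bounds in Table~\ref{tab:protocol} remain valid.

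We finally turn to effects beyond this model. Acoustic phonons couple to the dot through $\hat N_e$.\cite{Phonon} This coupling commutes with both reflections and conserves the number of quanta. Equation~\eqref{eq:branches} therefore still holds, with the phonon state absorbed into $f_0$, $f_1$, and $f_2$, and so do Eq.~\eqref{eq:PB} and the final states in Table~\ref{tab:protocol}. For pulses that are short on the phonon time scale, every two-photon cycle in the settings $\Phi_\pm$ and $\Psi_+$ is maximally entangled at any temperature. This extends the known immunity of the undriven cascade\cite{Carmele} to switched states. Phonons do change the branch probabilities, and our numerical bounds do not include this change.

Dephasing that distinguishes $X_H$ from $X_V$, as in the rate model of Ref.~\onlinecite{Switch}, is not covered by the selection rule. With pulse trains, $\Phi_\pm$ and $\Psi_+$ are exposed to it for only $2\ts\approx29$~ps. The singlet and the basic protocol keep the exciton populated much longer and are more vulnerable.

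The main idealization is the pulse length. A rectangular pulse with $(\Delta_0^2+8\Omega^2)^{1/2}T=2\pi$ multiplies $\KET{B}$ and $\KET{X_\theta}$ by $-e^{-i\Delta_0T/2}$. For the isolated FLE, its inversion probability and the Bell fidelity after its exciton reflection are both $\cos^2(\Delta_0T/4)$. For $T=100$~fs, this is an error of 0.15\% per pulse, and the cavity coupling adds amplitude corrections of order $gT\approx0.008$. The basic protocol needs at most three such pulses. The trains require spacings well below $1/\Delta_0\approx0.65$~ps and even shorter pulses. They establish what laser control can achieve within the model, but would be demanding in practice.

In conclusion, a four-level emitter in a cavity can be switched between all four Bell states from one pair to the next by laser pulses alone. Half a vacuum Rabi oscillation places the emitter between its two emission steps, and two-photon $\pi$ pulses then select the symmetry of the pair. For short pulses, the requested state is emitted with a probability above 0.989. With dense pulse trains, both photons leave through the cavity with a concurrence above 0.97, for any cavity detuning and FSS and without selecting pairs by their delay. The basic protocol uses only the kind of pulse that already serves to prepare the biexciton, which makes it the natural candidate for an experimental test.

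\section*{Data availability}
No experimental or simulated data were generated. All numbers follow from the expressions in the text and Table~\ref{tab:par}.

\end{document}
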